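\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\LPT}{\textnormal{LPT}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\lmin}{\ell_{\min}}

\title{A short proof for Online Machine Covering with Bounded Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online machine covering with bounded migration, the goal is to keep the smallest load of $m$ identical machines high while jobs arrive. Each arrival pays for moving earlier jobs, in proportion to its size. G\'alvez, Soto and Verschae showed that the guarantee of the \emph{Largest Processing Time first} rule ($\LPT$) can almost be kept in this model: they obtained competitive ratio $\frac{4m-2}{3m-1}+O(\e)$ with migration factor $O((1/\e^3)\log(1/\e))$.

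We give a short proof of their theorem, with migration factor $O(1/\e^3)$. Our algorithm empties the machines on which the new job causes a delay and puts their jobs back by ordinary list-scheduling. Comparing the work done up to a given time, before and after the arrival, shows that there are few such machines.
\end{abstract}

\section{Introduction}

An instance of the \emph{machine covering problem} consists of $m$ identical machines and a set of jobs with sizes $p_j$. The jobs must be distributed so that the smallest machine load is as large as possible. The problem has a polynomial-time approximation scheme~\cite{W97}. The $\LPT$ rule, which takes the jobs from largest to smallest and gives each to a least loaded machine, has approximation ratio at most $4/3$~\cite{DFL82}, and its exact ratio is $\frac{4m-2}{3m-1}$~\cite{CKW92}. If the jobs arrive online and can never be moved, no deterministic algorithm has competitive ratio below $m$~\cite{W97}.

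\paragraph*{Dynamic model.}
We work in the model of Sanders, Sivadasan and Skutella~\cite{SSS09}. An algorithm has \emph{migration factor} $\beta$ if, at the arrival of any job $j^*$, the earlier jobs that change machine have total size at most $\beta p_{j^*}$. Unused budget is not carried over. The algorithm is \emph{$\alpha$-competitive} if after every arrival its minimum load is at least $1/\alpha$ times the optimum for the jobs seen so far.

\paragraph*{Related Work.}
For machine covering, ratio $2$ is attainable with migration factor $1$~\cite{SSS09}. Skutella and Verschae~\cite{SV16} proved that no constant migration factor allows a ratio below $20/19$. Makespan minimization behaves differently. There, ratio $1+\e$ is attainable with migration exponential in $1/\e$ up to logarithmic factors in the exponent~\cite{SSS09}, and Deppert et al.~\cite{DFMV26} recently showed that exponential migration is necessary.

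The closest work is that of G\'alvez, Soto and Verschae~\cite{GSV18}, who also raised the lower bound for covering to $17/16$. Their main theorem is a polynomial-time $(\frac{4m-2}{3m-1}+O(\e))$-competitive algorithm with migration factor $O((1/\e^3)\log(1/\e))$. It rebuilds an $\LPT$ schedule of the rounded big jobs in one phase per job size, using a special tie-breaking rule. The analysis bounds the number of machines disturbed in each phase by counting jobs under two different orderings of the machines. A final loop, with its own analysis, rebalances the small jobs. We know of no other proof of this theorem.

\paragraph*{Our Contribution.}
We prove the same theorem, for every $m$, with migration factor $18/\e^3$ (Theorem~\ref{thm:main}). The proof needs no phases, no tie-breaking rule and no rebalancing loop.

The main idea is to follow the \emph{start times} of the big jobs in $\LPT$. A new job $j^*$ can only postpone them, and up to any time $t$ it takes at most $p_{j^*}$ units of work away from the other jobs. After rounding, each delayed job that started shortly before $t$ loses at least a fixed amount of work. Hence few jobs are delayed, and we can afford to empty their machines. Small jobs fit into the same argument once we represent those on each machine by a single dummy job of infinite size.

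Several ingredients come from~\cite{GSV18}: the rounding, which goes back to Hochbaum and Shmoys~\cite{HS88}; the plan of following $\LPT$ exactly on big jobs and loosely on small ones; and the idea of combining monotonicity, integrality and volume, which they apply to sorted load vectors. Monotonicity of list-scheduling is also well known. It is implicit in the queueing recursion of Kiefer and Wolfowitz~\cite{KW55}, and versions appear in~\cite{GSV18} and~\cite[Lemma~3.2]{AC26}. We prove all of these facts in the form we need. The only result we quote is the offline ratio of $\LPT$, which~\cite{GSV18} quotes as well.

\section{Preliminaries}

Jobs of size zero can be placed anywhere and ignored, so we assume that all sizes are positive. A \emph{schedule} $\Sc$ assigns the jobs to machines and orders the jobs of each machine. A machine processes its jobs consecutively from time $0$, and a job of size $p$ that starts at time $s$ \emph{runs} during $[s,s+p)$. The order is only bookkeeping: a job migrates only if it changes machine. We write $\lmin(\Sc)$ for the minimum load of $\Sc$ and $\OPT(\J)$ for the optimal minimum load for a job set $\J$.

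\subsection{List-scheduling}

\emph{List-scheduling} goes through a list of jobs and appends each to a least loaded machine, breaking ties arbitrarily. If the machines are initially empty, the result is a \emph{list schedule} for that list. $\LPT$ is list-scheduling in \emph{$\LPT$ order}, that is, by non-increasing size, with equal sizes in order of arrival. Each job starts at the current minimum load, which never decreases. This gives the following.

\begin{observation}\label{obs:busy}
In a list schedule, the start times are non-decreasing along the list and do not exceed the minimum load. At every time before a job $j$ starts, all machines run jobs that precede $j$ in the list.
\end{observation}

\begin{lemma}\label{lm:monotone}
The start times and the minimum load of a list schedule do not depend on how ties are broken. Inserting a job anywhere in the list decreases none of them.
\end{lemma}

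\begin{proof}
At any stage, consider the multiset formed by $m$ zeros and the completion times of the jobs placed so far. It consists of the $m$ current loads together with the start times of these jobs, and no such start time exceeds a current load. So its $m$-th largest element is the current minimum load, which is also the start time of the next job, if there is one. This recursion makes no reference to ties. The $m$-th largest element cannot decrease when elements are increased or added, so the second claim follows by induction along the list.
\end{proof}

\begin{theorem}[Csirik, Kellerer and Woeginger~\cite{CKW92}]\label{thm:CKW}
For every job set $\J$, the minimum load of $\LPT$ on $m$ identical machines is at least $\frac{3m-1}{4m-2}\OPT(\J)$, and hence at least $\frac34\OPT(\J)$.
\end{theorem}

\subsection{Relaxed schedules}

Given $\delta>0$, a job is \emph{big} if its size is at least $\delta$, and \emph{small} otherwise. Our algorithm maintains the following variant of the relaxed solutions of~\cite{GSV18}.

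\begin{definition}\label{def:relaxed}
A schedule $\Sc$ for $\J$ is \textbf{$\delta$-relaxed} if
\begin{enumerate}
\item[\textup{(R1)}] every big job starts at the same time as it does when $\LPT$ is run on $\J$, and
\item[\textup{(R2)}] every job starts no later than $\lmin(\Sc)$.
\end{enumerate}
The \textbf{list of $\Sc$} consists of the big jobs in $\LPT$ order, followed by the small jobs in order of their start times in $\Sc$.
\end{definition}

A $\delta$-relaxed schedule clearly remains relaxed when $\delta$ is increased.

\begin{lemma}\label{lm:relaxed}
Let $\Sc$ be a $\delta$-relaxed schedule for $\J$, and let $\tau$ be the minimum load of $\LPT$ on $\J$. Then \textup{(a)} $\Sc$ is a list schedule for its list, and \textup{(b)} $\lmin(\Sc)>\tau-\delta$.
\end{lemma}

\begin{proof}
(a) By (R1) and Observation~\ref{obs:busy}, all machines run big jobs until the last big job starts. So the whole list is sorted by start time. Build $\Sc$ by adding the jobs in this order. When $j$ is added, the load of its machine is the start time of $j$. The load of any other machine is either the start time of a later job of the list or its final load. Neither is smaller than the start time of $j$, the latter by (R2).

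(b) Let $t=\lmin(\Sc)+\delta$. In $\Sc$, all small jobs are complete by time $t$, and big jobs run at the same times as in $\LPT$. So up to time $t$, $\LPT$ does no more work than $\Sc$. But $\Sc$ does less than $mt$ units of work, because some machine stops before $t$. Hence some machine of $\LPT$ also stops before $t$.
\end{proof}

\subsection{Rounding procedure}

Fix $0<\e\le 1/2$ with $1/\e\in\mathbb{Z}$; any $\e>0$ can be decreased to such a value. For a job $j$ with $2^e\le p_j<2^{e+1}$, where $e\in\mathbb{Z}$, let $\tp_j$ be the largest multiple of $\e2^e$ that does not exceed $p_j$.

\begin{lemma}\label{lm:rounding}
Every job satisfies $\tp_j\le p_j\le(1+\e)\tp_j$. If $\delta$ is an integer power of $2$ and $\tp_j\ge\delta$, then $\tp_j$ is a multiple of $\e\delta$.
\end{lemma}

\begin{proof}
As $2^e$ is a multiple of $\e2^e$, we have $\tp_j\ge2^e$, and so $p_j-\tp_j<\e2^e\le\e\tp_j$. If $\delta\le\tp_j<2^{e+1}$, then $2^e$ is a multiple of $\delta$, and so $\e2^e$ is a multiple of $\e\delta$.
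\end{proof}

Until the proof of Theorem~\ref{thm:main}, all sizes, loads and optima are those of the rounded jobs.

\section{LPT online with migration \texorpdfstring{$O(1/\e^3)$}{O(1/eps\^{}3)}}

The first $m$ jobs go to distinct machines. This is optimal, needs no migration, and gives a schedule that is $\delta$-relaxed for every $\delta$. Now let $\Sc$ be the current schedule for a set $\J$ of at least $m$ jobs, let $j^*$ be the arriving job, and let $\J'=\J\cup\{j^*\}$. Let $\tau>0$ be the minimum load of $\LPT$ on $\J'$, and let $\delta$ be the power of $2$ with
\[
\e\tau/2<\delta\le\e\tau .
\]
From here on, \emph{big} and \emph{small} refer to this $\delta$. We will construct a $\delta$-relaxed schedule $\Sc'$ for $\J'$. By Lemma~\ref{lm:monotone}, $\tau$ and $\delta$ never decrease from one arrival to the next. We may therefore assume inductively that $\Sc$ is $\delta$-relaxed for $\J$.

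\paragraph*{Description of the algorithm.}
A small job $j^*$ is simply appended to a least loaded machine. If $j^*$ is big, we compare two auxiliary schedules. They use \emph{caps}, which are dummy jobs of infinite size. We call big jobs and caps \emph{items}.

\begin{itemize}
\item Let $L$ be the list of the big jobs of $\J$ in $\LPT$ order, followed by $m$ caps. Delete the small jobs from $\Sc$ and add the caps by list-scheduling, so that each machine gets one. By Lemma~\ref{lm:relaxed}(a), the result $\Rc$ is a list schedule for $L$. On each machine, the cap takes the place of the small jobs, if any.
\item Let $L'$ be $L$ with $j^*$ inserted at its position in the $\LPT$ order, and let $\Rc'$ be any list schedule for $L'$.
\end{itemize}

Let $s_k$ and $s'_k$ be the start times of item $k$ in $\Rc$ and $\Rc'$. Lemma~\ref{lm:monotone} gives $s_k\le s'_k$ for all items of $L$. The big jobs form a prefix of the $\LPT$ order, so for a big job $j$, $s'_j$ is its $\LPT$ start time for $\J'$. In particular, $s'_j\le\tau$.

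An item $k$ of $L$ is \emph{delayed} if $s_k<s'_k$ and $s_k\le\tau$. A machine is \emph{dirty} if it holds a delayed item in $\Rc$, and \emph{clean} otherwise.

\begin{algorithm}[ht]
\caption{Empty and refill}\label{alg:main}
\begin{algorithmic}[1]
\Require the current schedule $\Sc$ and the arriving job $j^*$.
\State compute $\tau$ and $\delta$.
\State if $j^*$ is small, append it to a least loaded machine and stop.
\State compute $\Rc$ and $\Rc'$, and remove from $\Sc$ all jobs on dirty machines.
\State order the removed jobs as in the list of $\Sc$, and insert $j^*$ among the big ones in $\LPT$ order.
\State place these jobs by list-scheduling on all $m$ machines, starting from the current loads.\label{st:refill}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:invariant}
The schedule $\Sc'$ produced by Algorithm~\ref{alg:main} is $\delta$-relaxed for $\J'$.
\end{lemma}

\begin{proof}
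If $j^*$ is small, it follows all big jobs in $\LPT$ order, so (R1) still holds. Appending it to a least loaded machine preserves (R2). Assume now that $j^*$ is big.

\emph{Proof of} (R1). We must show that each big job $j$ starts at $s'_j$. If $j$ stays on a clean machine, it starts at $s_j\le s'_j\le\tau$ and is not delayed, so $s_j=s'_j$. For the other big jobs we use induction along Step~\ref{st:refill}. Consider the moment at which $j$ is about to be placed, and let $t=s'_j$. The big jobs already present run at the same times as in $\Rc'$, and they include all predecessors of $j$ in $L'$. By Observation~\ref{obs:busy} applied to $\Rc'$, $m$ of these jobs are running at each time before $t$. Hence all current loads are at least $t$.

A machine whose current load exceeds $t$ runs some job at time $t$. If that job is big, it also runs at time $t$ in $\Rc'$. If it is small, the machine is clean, as no small job has been put back yet. The cap of this machine starts in $\Rc$ no later than $t\le\tau$ and is not delayed, so it runs at time $t$ in $\Rc'$. Thus the machines of load greater than $t$ yield distinct items, all different from $j$, that run at time $t$ in $\Rc'$. Since $j$ also runs at time $t$ in $\Rc'$, there are at most $m-1$ such machines. So the current minimum load is exactly $t$, and $j$ starts at $t$.

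\emph{Proof of} (R2). A job placed in Step~\ref{st:refill} starts at the minimum load of that moment, which is at most $\lmin(\Sc')$. Every other job starts by $\lmin(\Sc)$. It therefore suffices to show that $\lmin(\Sc')\ge\lmin(\Sc)$.

Clean machines have load at least $\lmin(\Sc)$ throughout. So if Step~\ref{st:refill} ever chooses a clean machine, all loads are at least $\lmin(\Sc)$ from then on. Otherwise, Step~\ref{st:refill} builds a list schedule on the dirty machines alone. By Lemma~\ref{lm:relaxed}(a), the restriction of $\Sc$ to these machines is a list schedule for the same list without $j^*$. By Lemma~\ref{lm:monotone}, the minimum load among them has not decreased.
\end{proof}

\paragraph*{Bounding the migration factor.}
Jobs migrate only when $j^*$ is big, and only from dirty machines. We bound the number of these machines and then their loads.

\begin{lemma}\label{lm:count}
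There are at most $\left(\frac{\tau}{\delta}+1\right)\frac{\tp_{j^*}}{\e\delta}$ dirty machines.
\end{lemma}

\begin{proof}
Let $t$ be a positive multiple of $\delta$, and compare the work that $\Rc$ and $\Rc'$ do up to time $t$. Because of the caps no machine is ever idle, so both do exactly $mt$ units. In $\Rc'$, at most $\tp_{j^*}$ units go to $j^*$. Hence the items of $L$ lose at most $\tp_{j^*}$ units in total when we pass from $\Rc$ to $\Rc'$. None of them gains, since $s_k\le s'_k$.

Let $k$ be a delayed item with $t-\delta\le s_k<t$. Its size is at least $\delta$, so it receives $t-s_k$ units in $\Rc$ and at most $\max\{t-s'_k,0\}$ units in $\Rc'$. It therefore loses at least
\[
\min\{s'_k-s_k,\;t-s_k\}\ \ge\ \e\delta .
\]
Indeed, both differences are positive, and $s_k$, $s'_k$ and $t$ are multiples of $\e\delta$ by Lemma~\ref{lm:rounding} and $1/\e\in\mathbb{Z}$. So at most $\tp_{j^*}/(\e\delta)$ delayed items have $s_k\in[t-\delta,t)$. Every delayed item has $s_k\in[0,\tau]$, and $\lfloor\tau/\delta\rfloor+1$ such windows cover this interval. Each dirty machine holds a delayed item, so the bound follows.
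\end{proof}

\begin{lemma}\label{lm:load}
Every dirty machine has load at most $7\tau/3$ in $\Sc$.
\end{lemma}

\begin{proof}
A job $k\in\J$ of size greater than $\tau$ is among the first $m$ items of $L'$, as otherwise $\LPT$ would give every machine a load greater than $\tau$. So $s_k=s'_k=0$, all other items on its machine in $\Rc$ start after $\tau$, and this machine is clean. The last job of a dirty machine therefore has size at most $\tau$. By (R2) and Theorem~\ref{thm:CKW}, it starts no later than $\lmin(\Sc)\le\OPT(\J')\le4\tau/3$.
\end{proof}

We can now prove the main result, stated for the original sizes.

\begin{theorem}\label{thm:main}
Let $0<\e\le1/2$ with $1/\e\in\mathbb{Z}$. For online machine covering on any number $m$ of identical machines, Algorithm~\ref{alg:main} runs in polynomial time, is $\left(\frac{4m-2}{3m-1}+6\e\right)$-competitive, and has migration factor at most $18/\e^3$.
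\end{theorem}

\begin{proof}
Each arrival requires rounding one size, and a constant number of sorts and runs of list-scheduling. This takes polynomial time.

Let $\rho=\frac{4m-2}{3m-1}<\frac43$. By Lemmas~\ref{lm:invariant} and~\ref{lm:relaxed}(b) and Theorem~\ref{thm:CKW}, the rounded instance satisfies
\[
\lmin(\Sc')\ \ge\ (1-\e)\tau\ \ge\ \frac{1-\e}{\rho}\,\OPT(\J').
\]
By Lemma~\ref{lm:rounding}, restoring the original sizes decreases no load and increases the optimum by a factor of at most $1+\e$. The competitive ratio is thus at most $\rho\frac{1+\e}{1-\e}\le\rho(1+4\e)\le\rho+6\e$.

Finally, $\tau/\delta<2/\e$, and so $\tau/\delta+1<5/(2\e)$. By Lemmas~\ref{lm:rounding}, \ref{lm:count} and~\ref{lm:load}, the total original size of the migrated jobs is at most
\[
(1+\e)\cdot\left(\frac{\tau}{\delta}+1\right)\frac{\tp_{j^*}}{\e\delta}\cdot\frac{7\tau}{3}
\ \le\ \frac32\cdot\frac{5}{2\e}\cdot\frac{2}{\e^2}\cdot\frac73\;p_{j^*}
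\ \le\ \frac{18}{\e^3}\;p_{j^*}. \qedhere
\]
\end{proof}

\end{document}
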